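# Thermodynamic Limits on Non-Equilibrium Particle Yields and the Pion Chemical Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal fits to the LHC particle yields improve when a pion chemical potential and quark occupation factors are left free. It has been suggested that this signals a failure of local equilibrium in the preceding fluid. We derive inequalities that test this inference for any spectrum of missing states. They assume isotropic stresses, the absence of compression, and a convex equation of state whose entropy the hadron gas cannot exceed. If an equilibrated fluid hadronizes on any hypersurface, the relative entropy between the produced yields and a set of equilibrium yields is bounded in closed form. With lattice QCD input, the bound is about $2\times10^{-4}$ of the total entropy. A positive pion chemical potential on its own is excluded exactly, and two published non-equilibrium fits to the ALICE data are excluded as well. For gradual evolution we obtain a sharp bound, according to which these fits require equilibrium to have been lost above 170 MeV.

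## I. INTRODUCTION

The standard picture of a nuclear collision at the LHC joins two descriptions. A fluid close to local equilibrium expands and cools. It is then converted into a hadron resonance gas (HRG), whose composition fixes the particle yields. Whether this gas is born in chemical equilibrium has been debated for more than two decades.

A pion chemical potential $\mu_\pi$ was introduced to describe soft pion spectra [1]. At the LHC, the low proton-to-pion ratio has been fitted with occupation factors $\gamma_l\simeq1.6$ and $\gamma_s\simeq2$ [2,3]. Tawfik, Yassin and Abo Elyazeed [4] combined these parameters with missing states and eigenvolumes and obtained

$$T=156.45\ \text{MeV},\quad \gamma_l=1.19,\quad \gamma_s=1.24,\quad \mu_\pi=40.12\ \text{MeV}. \tag{1}$$

They suggested, without a derivation, that the picture of a locally equilibrated fluid needs revision.

The quality of a fit cannot settle this. An equilibrium fit with pion-nucleon phase shifts reaches $\chi^2/\mathrm{dof}=16.9/19$ [5]. Additional heavy states [6] and baryon annihilation [7] also lower the proton-to-pion ratio. On the other hand, a recent analysis at SPS energies again favors a large $\gamma_l$ [8], and the soft pion excess survives variations of the resonance list [9].

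We therefore ask which hadron gases an equilibrated fluid can produce at all. Our tools have a long history. The jump conditions and the absence of rarefaction shocks between equilibrium states are classical [10]. They have been applied to a supercooled plasma with model equations of state [11], and entropy balance motivated $\gamma_l>1$ in the first place [12]. For spacelike hypersurfaces, the obstruction to leaving equilibrium is the Gibbs stability criterion [13]. Near equilibrium, the relation between entropy, bulk pressure and the frozen sound speed is also known [14].

To our knowledge, the new results are the nonlinear, spectrum-independent bounds (6), (13) and (17). The usual a priori restriction on the pion fugacity in a fit is the condensation limit, $z_\pi\le e^{m_\pi/T}\simeq2.4$–$2.7$. A second-order evaluation of (13) replaces it by $z_\pi\lesssim1.3$.

The bounds are derived in Sec. II and confronted with lattice QCD and published fits in Sec. III. Section IV contains the conclusions.

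## II. MODEL

### A. Hadron Resonance Gas out of Equilibrium

Consider any finite list of hadrons, observed or missing, with degeneracies $g_h$, energies $E_h=(k^2+m_h^2)^{1/2}$ and eigenvolumes $v_h\ge0$. The distributions $f_h(k)$ are isotropic in the local rest frame and otherwise arbitrary. Net charge densities vanish, as is appropriate at the LHC.

The yields $N_h$, the energy $E=\epsilon V$ and the entropy $S=sV$ are the ideal-gas integrals multiplied by $V_{act}=V-\sum_hv_hN_h$. The pressure is

$$p=\sum_h\int_h \frac{k^2}{3E_h}f_h,\qquad \int_h\equiv g_h\int\frac{d^3k}{(2\pi)^3}.$$

The fits use the special case

$$f_h=\left[z_h^{-1}e^{(E_h+v_hp)/T}\pm1\right]^{-1},\qquad z_h=\gamma_l^{n_l}\gamma_s^{n_s},\qquad z_\pi=\gamma_l^2e^{\mu_\pi/T}, \tag{2}$$

where $n_l$ and $n_s$ count valence quarks and antiquarks. Upper signs refer to fermions.

Let $f_h^*$ describe the equilibrium gas, $z_h=1$, at temperature $T_*$ and pressure $p_*$. The relative entropy of species $h$ is

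$$D_h[f]=\int_h\left[f_h\ln\frac{f_h}{f_h^*}\pm(1\mp f_h)\ln\frac{1\mp f_h}{1\mp f_h^*}\right]\ge0 .$$

Inserting $f_h^*$ and summing gives

$$V_{act}\sum_hD_h=\frac{E+p_*V}{T_*}-S. \tag{3}$$

Every term on the left is non-negative, so missing states cannot cancel the contribution of the known ones.

Equilibrium QCD matter has pressure $P(\epsilon)$ and entropy density $s_{eq}(\epsilon)$, with $d\ln s_{eq}/d\epsilon=1/(\epsilon+P)$. We denote its temperature at the energy density of the hadron gas by $T'$. For any state, define

$$w=\epsilon+p,\qquad W=\epsilon+P(\epsilon),\qquad \delta=\ln\frac{s_{eq}(\epsilon)}{s},\qquad q=\frac{P(\epsilon)-p}{w}. \tag{4}$$

Thus $\delta$ is the entropy deficit and $q$ the pressure deficit. We make three assumptions.

1. Above the energy density of the hadron gas, $P$ is convex and $0<c^2\le dP/d\epsilon\le1/3$. We write $G=c^2(1-c^2)$.
2. At the energy densities considered, no state of the hadron gas has more entropy than equilibrium QCD matter.
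3. Stresses are isotropic, the entropy current is $su^\mu$, and the energy density does not increase along the flow.

The second assumption is the maximum-entropy principle. It holds, in particular, whenever the equilibrium HRG reproduces the equation of state of the fluid. If $T_*$ is chosen so that the equilibrium HRG has energy density $\epsilon$, this assumption and Eq. (3) give

$$0\le V_{act}\sum_hD_h\le(e^\delta-1)S. \tag{5}$$

### B. Hadronization on a Hypersurface

Let a fluid, labelled 0, turn into the hadron gas on a hypersurface that carries no energy or momentum. Its normal $n^\mu$ may be timelike, spacelike or null. We show that

$$\delta-\delta_0\le\frac{(q+q_0)_+^{3/2}}{3\sqrt G},\qquad q_0\equiv\frac{[P(\epsilon_0)-p_0]_+}{w}, \tag{6}$$

where $x_+=\max(x,0)$. *For an equilibrated fluid, any hadron gas with $\delta>0$ must therefore have a pressure deficit*

$$q\ge(9G\delta^2)^{1/3}. \tag{7}$$

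Put $a=u\cdot n$ and $a_0=u_0\cdot n$, both positive. Energy-momentum conservation reads $wau^\mu-pn^\mu=w_0a_0u_0^\mu-p_0n^\mu$. Its projections on $u_0$ and $u$ are

$$(\epsilon_0+p)a_0=wa\,(u\cdot u_0),\qquad(\epsilon+p_0)a=w_0a_0\,(u\cdot u_0). \tag{8}$$

With $d=\epsilon_0-\epsilon\ge0$, their product gives $(u\cdot u_0)^2-1=d(p_0-p)/(ww_0)$. Their ratio, combined with the second law $sa\ge s_0a_0$, gives

$$\ln\frac{s_0}{s}\le\frac12\ln\frac{w_0(w+d)}{w(w_0-d)}. \tag{9}$$

For $d=0$ this proves (6). Suppose now that $d>0$, so that $p_0\ge p$.

Introduce the strength of the jump, $\xi=d/(W+d)\in(0,1)$. Then

$$\frac{w+d}{w}=(1+q\xi)\frac{W+d}{W},\qquad \frac{w_0}{w_0-d}\le(1+q_0\xi)\frac{W_0}{W_0-d}.$$

The second relation uses $w_0-d=\epsilon+p_0\ge w$ and $d/W_0\le\xi$.

Let $b\in[c^2,1/3]$ be the slope of the chord of $P$ between $\epsilon$ and $\epsilon_0$. A convex function lies below its chord, so

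$$\ln\frac{s_{eq}(\epsilon_0)}{s_{eq}(\epsilon)}\ge\frac{\ln(W_0/W)}{1+b}.$$

Equation (9) now becomes

$$\delta-\delta_0\le\tfrac12\ln(1+q\xi)+\tfrac12\ln(1+q_0\xi)+R_b,$$

where, with $y=d/W=\xi/(1-\xi)$,

$$
\begin{aligned}
R_b&=\frac12\ln\frac{(1+y)(1+y+by)}{1+by}-\frac{\ln(1+y+by)}{1+b}\\
&=-\frac{b(1-b)}2\int_0^\xi\frac{t^2\,dt}{(1-t)\,[1-(1-b)t]\,(1+bt)}.
\end{aligned}\tag{10}
$$

The second line follows by differentiation.

Apply the inequality of arithmetic and geometric means to the three factors in the denominator and a fourth factor 1. Their product is at most $[1-(1-b)t/2]^4\le(1-t/3)^4$. Since also $b(1-b)\ge G$,

$$\delta-\delta_0\le\tfrac12\ln(1+q\xi)+\tfrac12\ln(1+q_0\xi)-\frac G6\zeta^3,\qquad\zeta\equiv\frac{\xi}{1-\xi/3}. \tag{11}$$

The right side is at most $(q+q_0)\xi/2-G\xi^3/6$. Maximizing over $\xi\ge0$ proves (6).

The constant in (6) is optimal. Take a linear $P$ of slope $c^2$, an equilibrated fluid, a small $q>0$ and $\xi=\sqrt{q/G}$. Equations (8) then determine $u\cdot u_0>1$ and a normal in the plane of $u$ and $u_0$. An entropy-conserving jump has $\delta=q^{3/2}[1+O(\sqrt q)]/(3\sqrt G)$.

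### C. Bound on All Particle Yields

Equation (7) allows an entropy deficit only together with a pressure deficit. The pressure deficit, however, can be removed by a reversible compression that changes no yield. We show that this fictitious compression removes almost all of the entropy deficit too.

Consider the transformation

$$f_h(k)\to f_h^\lambda(k)=f_h(k/\lambda),\qquad V_{act}\to V_{act}/\lambda^3,\qquad\lambda\ge1 .$$

It preserves $S$ and every $N_h$, and it satisfies $dE=-p\,dV$. With $\omega=V/V_{act}$, differentiation and the Cauchy–Schwarz inequality give

$$\frac{dp}{d\ln\lambda^3}=\frac53p-\sum_h\int_h\frac{k^4}{9E_h^3}f^\lambda_h\le\frac53p-\frac{p^2}{\omega\epsilon},\qquad\frac{d\epsilon}{d\ln\lambda^3}=\frac{w}{\omega}.$$

The resulting bound on $dp/d\epsilon$ increases with $p/\epsilon$. As long as $p/\epsilon\le\kappa\le1/3$, therefore,

$$\frac{dp}{d\epsilon}\le\frac{5\omega\kappa/3-\kappa^2}{1+\kappa}. \tag{12}$$

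Point-like hadrons have $\omega=1$.

Suppose that assumption 2 holds, and that $P(\epsilon')/\epsilon'\le\kappa\le\min(16G/9,1/3)$, in the interval

$$\epsilon\le\epsilon'\le\epsilon+\tfrac9{16}W\sqrt{q_+/G}.$$

Let $C\in[c^2,1/3]$ bound the right side of (12) there, and put $\Delta=C-c^2$. *If the fluid is in equilibrium, there exist $\lambda\ge1$ and $T_*$ such that*

$$\boxed{\ \frac{V_{act}}{\lambda^3}\sum_hD_h[f^\lambda]\le(e^\eta-1)S,\qquad\eta=\frac{\Delta^3}{96\,G^2}.\ } \tag{13}$$

The numbers $N_h^*=\lambda^{-3}V_{act}\int_hf_h^*$ are equilibrium yields at one common temperature and volume. For the species obeying Boltzmann statistics, the log-sum inequality turns (13) into

$$\sum_h\left[N_h\ln\frac{N_h}{N_h^*}-N_h+N_h^*\right]\le(e^\eta-1)S.$$

No parametrization of the yields enters this statement.

To prove (13), note first that $q\le0$ forces $\delta=0$ by (5) and (6), so that $\lambda=1$ suffices. For $q>0$, the function

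$$F(\xi)=\tfrac12\ln(1+q\xi)-G\zeta^3/6$$

has a unique maximum on $[0,3)$. From here on, $\xi$ and $\zeta$ denote their values at this maximum. Equation (11) gives $\delta\le F(\xi)$, and stationarity gives

$$\frac{G\xi^2}{(1-\xi/3)^4}=\frac{q}{1+q\xi}\le q\le\kappa\le\frac{16G}9 .$$

Hence $\xi\le3/4$.

Write $A=1+c^2$ and $B=1+C$. Compress the gas until either $p=P$ or its energy density has risen by

$$e_+=\frac{W\xi}{2-B\xi}\le\frac9{16}\,\frac{W\xi}{(1-\xi/3)^2}\le\frac9{16}W\sqrt{q/G}.$$

After a rise $e$, we have $\epsilon'+p\le w+Be$ by (12), while $\epsilon'+P\ge W+Ae$. Consequently

$$\frac{d\delta}{de}=\frac1{\epsilon'+P}-\frac1{\epsilon'+p}\le J(e)\equiv\frac1{W+Ae}-\frac1{w+Be}.$$

If $p=P$ is reached first, then $J\ge0$ at that point, and $J$ stays non-negative afterwards because $B\ge A$. In both cases the final deficit obeys $\delta_*\le F(\xi)+\int_0^{e_+}J\,de$.

Add and subtract $1/(W+Be)$ in $J$, and substitute $e=Wt/(2-Bt)$. This gives

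$$\int_0^{e_+}J\,de=\frac\Delta4\int_0^\xi\frac{t\,dt}{(1-Bt/2)(1-\Delta t/2)}-\frac1B\ln\left(1+\frac{Bq\xi}2\right). \tag{14}$$

Since $B\le2$, concavity gives $B^{-1}\ln(1+Bq\xi/2)\ge\frac12\ln(1+q\xi)$. The last term of (14) thus cancels the dependence of $F$ on the unknown pressure.

For $t\le3/4$, the denominator in (14) is at least

$$\left(1-\frac{2t}3\right)\left(1-\frac t6\right)=\left(1-\frac t3\right)^3+\frac{t(3-4t)}{18}+\frac{t^3}{27}\ge\left(1-\frac t3\right)^3.$$

The first term of (14) is therefore at most $\Delta\zeta^2/8$, and

$$0\le\delta_*\le\frac\Delta8\zeta^2-\frac G6\zeta^3\le\frac{\Delta^3}{96G^2}. \tag{15}$$

Applying (5) to the compressed gas proves (13). Equation (15) also limits the compression that is needed, since it implies

$$\zeta\le\frac{3\Delta}{4G}. \tag{16}$$

### D. Gradual Departure from Equilibrium

Chemical potentials can also build up during a long expansion, as they do after chemical freeze-out [15]. We now allow any history made of smooth expansion and finitely many jumps, subject to assumption 3. It starts from equilibrium at temperature $T_0$, and the reaction rates are arbitrary.

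We require that every state along the way can be compressed reversibly to just above $\epsilon_0$, with $dp/d\epsilon\le C\le1$ and without exceeding $s_{eq}$. By (12), $C=1/3$ bounds this slope for any point-like gas of hadrons or partons with fixed masses, including a constant bag term. With $B=1+C$, *every state reached satisfies*

$$\left(\frac s{s_0}\right)^B\ge1-B\,\frac{\epsilon_0-\epsilon}{W_0}. \tag{17}$$

To see this, fix $\epsilon'$ slightly above $\epsilon_0$ and define

$$Y=s^B,\qquad\sigma=\frac{BY}w,\qquad M=\frac{s_{eq}(\epsilon')^B-Y}{\epsilon'-\epsilon}.$$

Integrating $d\ln s=d\epsilon/w$ along the compression gives $Y+\sigma(\epsilon'-\epsilon)\le s_{eq}(\epsilon')^B$, that is, $\sigma\le M$.

During smooth expansion at a rate $\theta\ge0$, we have $\dot\epsilon=-w\theta$ and $\dot s\ge-s\theta$. Thus $\dot Y\ge\sigma\dot\epsilon$, and

$$\dot M\le\frac{(M-\sigma)\dot\epsilon}{\epsilon'-\epsilon}\le0.$$

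Nor can $M$ increase in a jump from a state 1 to a state 2. For $d=\epsilon_1-\epsilon_2=0$, this follows from (9). For $d>0$, suppose that $M_2>M_1$. Then $m=(Y_1-Y_2)/d$ exceeds $M_2$, and hence exceeds both $\sigma_1$ and $\sigma_2$. It follows that

$$w_i>\tilde w_i\equiv BY_i/m,\qquad\tilde w_1-\tilde w_2=Bd.$$

The right side of (9) decreases strictly in both enthalpies. At the values $\tilde w_i$, it equals $B^{-1}\ln(\tilde w_1/\tilde w_2)+R_C$, and $R_C\le0$ by (10). Equation (9) would then give $\ln(s_1/s_2)<\ln(s_1/s_2)$, a contradiction.

So $M$ never increases. As $\epsilon'\to\epsilon_0$, its initial value tends to $BY_0/W_0$, which proves (17).

Isentropic expansion with $p=P(\epsilon_0)+C(\epsilon-\epsilon_0)$ attains equality. For $C=1/3$, this is the supercooling of a bag-model plasma.

## III. RESULTS

We use the central values of the HotQCD parametrization of the equation of state [16], and $m_\pi=138$ MeV.

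| $T$ [MeV] | 150 | 156.45 | 160 | 165 | 170 | 175 | 180 |
|---|---|---|---|---|---|---|---|
| $P/T^4$ | 0.656 | 0.754 | 0.814 | 0.904 | 1.001 | 1.102 | 1.206 |
| $\epsilon/T^4$ | 4.08 | 4.81 | 5.22 | 5.81 | 6.37 | 6.90 | 7.39 |

Above 150 MeV the squared sound speed rises from about $c^2=0.145$, so that $G=0.124$. Throughout the table, $P/\epsilon\le\kappa=0.165$.

For $150\le T'\le165$ MeV, the interval required in Sec. II C ends below 180 MeV, whatever the value of $q$. For $q\le0.01$ it extends only about 3% above $T'$. For point-like hadrons, Eq. (12) gives $C=0.213$, and hence

$$\eta\simeq2.1\times10^{-4}. \tag{18}$$

Shifting both $c^2$ and $\kappa$ unfavorably by 10% raises this to $8\times10^{-4}$. For $dS/dy\simeq8000$ [2], the relative entropy allowed by (18) is about 2, summed over all species in a unit of rapidity.

**Limit on the pion fugacity.** The following translation of (13) into a limit on $z_\pi$ is a second-order estimate. The exclusions derived afterwards do not use it.

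To second order,

$$D_\pi\simeq\frac12\int_\pi f^*(1+f^*)\left[\ln z_\pi+\tau\frac{E_\pi}{T_*}-\frac{m_\pi^2}{E_\pi T_*}\ln\lambda\right]^2,$$

where $\tau$ measures the unknown temperature mismatch. At $m_\pi/T_*=0.88$, the moments $\int_\pi f^*(1+f^*)(E_\pi/T_*)^j$ for $j=-1,0,1,2$ are $0.453$, $1.048$, $3.161$ and $12.37$, in units of $3T_*^3/\pi^2$.

The Cauchy–Schwarz inequality with the test function $1-0.256E_\pi/T_*$ eliminates $\tau$ and gives

$$D_\pi\gtrsim0.036\,T_*^3\,(\ln z_\pi-0.6\ln\lambda)^2.$$

Equation (16) gives $\ln\lambda\lesssim0.07$. With $s/T_*^3\lesssim7.5$, we obtain

$$2\ln\gamma_l+\mu_\pi/T\lesssim0.25, \tag{19}$$

whatever the fugacities of the other hadrons. The left side is $0.60$ for the fit (1) and $0.97$ for the fit of Ref. [2].

In the next two applications the hadrons are point-like. Their spectrum, including missing states, is assumed to reproduce the lattice equation of state between $T$ and $T'$.

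**Pion chemical potential alone.** Let $\gamma_l=\gamma_s=1$, $0<\mu_\pi\le m_\pi$ and $x=m_\pi/T\le1$. Let $\Delta p$ and $\Delta\epsilon$ be the increments caused by $\mu_\pi$ at fixed $T$. The Bose series gives

$$4\Delta p-\Delta\epsilon=\frac{3T^4}{\pi^2}\sum_{j\ge1}\frac{z_\pi^j-1}{j^4}H(jx),\qquad H(y)=\frac{y^2}2\left[K_2(y)-yK_1(y)\right].$$

Since $H'=y^2(yK_0-3K_1)/2<0$ for $y\le3$, we have $H(x)\ge H(1)>0.51$ and $H(2x)\ge H(2)>-0.053$.

For the remaining terms, $K_2>K_1$ and $K_1(y)\le\sqrt{\pi/2y}\,e^{-y}[1+3/(8y)]$ imply $H(y)\ge-\sqrt{\pi/8}\,y^{5/2}e^{-y}$. Also, $(z_\pi^j-1)/(z_\pi-1)\le e^{jx}/(e^x-1)$. The sum divided by $z_\pi-1$ is therefore at least

$$0.51-\frac{0.053\,(e+1)}{16}-\sqrt{\frac\pi8}\,\frac{x^{5/2}}{e^x-1}\sum_{j\ge3}j^{-3/2}\ge0.51-0.013-0.46>0 .$$

Thus $\Delta p>\Delta\epsilon/4$. The lattice has $dP/d\epsilon<1/4$ throughout the crossover region, so $q<0$, while $\delta>0$. This contradicts (7). *For $T\ge m_\pi$ and $150\le T'\le180$ MeV, a positive $\mu_\pi$ alone, however small, cannot be produced on a hypersurface from an equilibrated fluid.*

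Nor can it grow from zero by smooth expansion within this family of states, because $\dot\delta\le\theta qw/W\le0$.

**The fit of Tawfik, Yassin and Abo Elyazeed.** For the central values (1), $z_\pi=1.830$. In units of the appropriate power of $T$, the Bose integrals are

$$(p_\pi,\epsilon_\pi,s_\pi)=(0.520,\ 1.764,\ 1.927),$$

compared with $(p_\pi,\epsilon_\pi)=(0.270,\,0.900)$ at $z_\pi=1$. In equilibrium, all other hadrons together therefore carry $p_r=0.484$ and $\epsilon_r=3.91$.

We treat these hadrons as Boltzmann particles and use only two of their properties:

- They are mesons or baryons, so $1.416=\gamma_l^2\le z_h\le\gamma_s^3=1.907$.
- They are at least as heavy as the kaon, so $\epsilon_h\ge5p_h$.

The first property gives $7.30\le\epsilon/T^4\le9.22$, or $165<T'<171$ MeV. The slope of the chord of $P$ between $T$ and $T'$ is then below $0.16$.

Split each $z_h-1$ into $0.416$ and a remainder between $0$ and $0.491$. For the remainder, use $p_h-0.16\epsilon_h\ge-0.16(\epsilon_h-5p_h)$. This yields

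$$
\begin{aligned}
\frac{p-P(\epsilon)}{T^4}\ge{}&(0.250-0.16\times0.864)+0.416\,(p_r-0.16\epsilon_r)\\
&-0.491\times0.16\,(\epsilon_r-5p_r)\simeq-0.064 .
\end{aligned}
$$

Since $w\ge8.5\,T^4$, every such spectrum has $q<0.008$.

For the entropy deficit, the pions suffice. Equation (3) with $T_*=T'$ gives

$$\delta\ge\frac{D_\pi}{s_{eq}},\qquad D_\pi=\frac{\epsilon_\pi+p_\pi^{eq}(T')}{T'}-s_\pi .$$

Here $dD_\pi/dT'=[\epsilon_\pi^{eq}(T')-\epsilon_\pi]/T'^2<0$, so the weakest case is $T'=171$ MeV. There $p_\pi^{eq}=0.2776\,T'^4$, $D_\pi=0.049\,T^3$ and $s_{eq}=9.8\,T^3$.

Hence $\delta\ge0.005$, and (7) demands $q\ge0.03$. This is nearly four times the largest value that any choice of missing states can supply.

**The fit of Petráň and Rafelski.** For 0–20% central collisions, Ref. [2] reports $\epsilon=466$ MeV/fm³, $p=79.1$ MeV/fm³ and $s=3.23$ fm⁻³. At this energy density the lattice gives $P\simeq72.5$ MeV/fm³ and $s_{eq}\simeq3.35$ fm⁻³, so $\delta\simeq0.035$.

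Equation (7) then requires $p\lesssim20$ MeV/fm³. The value of $\delta$ is sensitive to the lattice errors, but the conclusion is much less so. Even $\delta=0.005$ would require $p\lesssim57$ MeV/fm³.

**Temperature at which equilibrium was lost.** We finally apply (17) with $C=1/3$. Writing $r=(\epsilon_0-\epsilon)/W_0$ and using $dP/d\epsilon\ge c^2$, it implies

$$\delta\le\frac{\ln(1-Ar)}A-\frac34\ln\left(1-\frac{4r}3\right).$$

For the fit (1) and $T_0\le170$ MeV, we have $r\le0.155$. This allows at most $\delta\simeq0.003$, below the minimum $0.005$ found above. The fit therefore requires $T_0>170$ MeV.

For the fit of Ref. [2], the two sides of (17) at $T_0=175$ MeV are $0.482$ and $0.486$, so the inequality fails. It also fails at lower $T_0$, because such a history can be preceded by equilibrium expansion from 175 MeV. This fit requires $T_0>175$ MeV.

Both thresholds lie well above the crossover temperature, $156.5\pm1.5$ MeV [17]. They refer to central values and inherit the 2% scale uncertainty of Ref. [16].

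## IV. CONCLUSIONS

Under the assumptions of Sec. II, an equilibrated fluid that hadronizes on a hypersurface produces nearly equilibrated yields. Equation (13) bounds the deviation for all species at once, for arbitrary isotropic distributions and any spectrum of missing states. Eigenvolumes enter only through the constant $C$.

This establishes, in quantitative form, the inference suggested in Ref. [4]. If the parameters (1) describe the hadron gas at its formation, the preceding fluid was not in local equilibrium. Moreover, it must have left equilibrium above about 170 MeV. Conversely, if local equilibrium lasts until a sudden hadronization, these parameters and those of Ref. [2] cannot be the physical ones, however well they fit.

We have performed no new fit and have not propagated the errors of the published ones. The bounds constrain the parameters, and they do not show that the measured yields require non-equilibrium. A fluid with a sufficiently large bulk pressure can evade (7), to the extent given by (6). Shear stresses, compression shocks and the anisotropic distributions of free-streaming emission [18] lie outside our assumptions. A pion chemical potential that develops later in the hadronic phase [15] remains allowed.

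Conditions (7) and (17) need only $\epsilon$, $p$ and $s$, which thermal codes already compute. They can be imposed directly in future fits.
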